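\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\red}{{\rm red}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Nm}{N}

\begin{document}
\title[Cycles of small dimension with modulus]{Vanishing theorems for cycles of small dimension with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{algebraic cycle, modulus, hypersurface of small degree}
\subjclass[2020]{Primary 14C25; Secondary 19E15}

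\begin{abstract}
Let $D\subset\A^r$ be an effective divisor whose support has degree at most $d$. Krishna and Park showed that the higher Chow groups of $0$-cycles with modulus $D$ vanish for $2\le d\le r$ over an algebraically closed field of characteristic $0$. We prove the vanishing for cycles of any dimension $j$, once $r$ is large in terms of $d$ and $j$. Over an arbitrary field, we show that the groups have bounded exponent in an explicit range. We also determine the perfect fields over which the theorem of Krishna and Park holds.
\end{abstract}

\maketitle

\section{Introduction}

The higher Chow groups with modulus $\CH^q(X|D,n)$ of Binda--Saito \cite{BS} are meant to describe the relative $K$-theory of a scheme and a divisor. Even on an affine space, few of them are known. Krishna and Park \cite[Theorem 1.2]{KP} proved that $\CH^{r+n}(\A^r|D,n)=0$ if $r\ge2$, $\deg(D_\red)\le r$, and the ground field is algebraically closed of characteristic $0$. This is a statement about $0$-cycles, as are the later vanishing and torsion theorems for affine varieties in \cite{Binda}, \cite{BK} and \cite{Kr}. In all dimensions, vanishing is known for a line bundle with its zero section as modulus \cite{KP2}.

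In this paper we treat cycles of any dimension $j$ on $\A^r\times\square^n$, that is, the groups $\CH^{r+n-j}(\A^r|D,n)$. The divisor may have any singularities and any multiplicities. For $j\ge0$, put
\[
\rho(2,j)=2j+2,\qquad
\rho(d,j)=j+\left\lceil\frac1{j+1}\left(\binom{d+j+1}{d}-1\right)\right\rceil\quad(d\ge3).
\]
In particular, $\rho(d,0)=d$.

\begin{thm}\label{thm:torsion}
For $d\ge2$ and $j\ge0$ there is an integer $e(d,j)\ge1$ with the following property. Let $k$ be any field, let $r\ge\rho(d,j)$, and let $D\subset\A^r$ be an effective divisor with $\deg(D_\red)\le d$. Then $e(d,j)$ annihilates $\CH^{r+n-j}(\A^r|D,n)$ for all $n\ge0$.
\end{thm}

For larger $r$, the torsion disappears as well. The property $T_i$ below is recalled in \S\ref{sec:linear}. Algebraically closed fields are $T_0$ and finite fields are $T_1$.

\begin{thm}\label{thm:integral}
Let $d\ge2$ and $j\ge0$, and let $D\subset\A^r$ be an effective divisor with $\deg(D_\red)\le d$.
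\begin{enumerate}
\item There is an integer $R(d,j)$ such that, if $k=\ov k$, ${\rm char}(k)=0$ and $r\ge R(d,j)$, then $\CH^{r+n-j}(\A^r|D,n)=0$ for all $n\ge0$.
\item If $k$ is a $T_i$-field of characteristic $p>0$ and $r\ge d^{\,i+3j+2}$, then $\CH^{r+n-j}(\A^r|D,n)$ is $p$-primary torsion for all $n\ge0$. It is zero if $p>d$.
\end{enumerate}
\end{thm}

For $0$-cycles, we find the exact hypothesis on a perfect ground field.

\begin{thm}\label{thm:cd}
Let $k$ be perfect and $n\ge0$. The following are equivalent.
\begin{enumerate}
\item The cohomological dimension of $k$ is at most $n+1$.
\item $\CH^{r+n}(\A^r_L|D,n)=0$ for all finite extensions $L/k$, all $r\ge2$, and all effective divisors $D\subset\A^r_L$ with $\deg(D_\red)\le r$.
\end{enumerate}
\end{thm}

This covers algebraically closed fields of every characteristic. For $n\ge1$ it also covers $p$-adic fields and totally imaginary number fields. The last result limits what can be true in higher dimension.

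\begin{thm}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item Let $k=\C$, $r=(j+1)d-1\ge j+2$ and $D=\{x_1^d+\dots+x_r^d=1\}$. Then $\CH^{r-i}(\A^r|D,0)$ is not torsion for some $i\le j$.
\item Let $k$ be any field, $\ell$ a prime, $j\ge1$ and $r=j+\ell^{j-1}$. There is a divisor $D\subset\A^r$ of degree $j(\ell-1)+2$ such that $\CH^{r-j}(\A^r|D,0)$ surjects onto $\Z/\ell$.
\end{enumerate}
\end{thm}

Since $\rho(d,j)$ increases strictly with $j$, part (1) shows that the range in Theorem \ref{thm:torsion} is optimal when $\rho(d,j)=(j+1)d\ge j+3$. The equality holds for $j=0$, for $d=2$, for $d=3$ and $j\le4$, and for $(d,j)=(4,1)$. Part (2) shows that $r\ge(j+1)d$ does not suffice for integral vanishing, even over $\C$: take $\ell=2$, $j=8$, $d=10$ and $r=136$. We do not decide whether the groups are torsion for $(j+1)d\le r<\rho(d,j)$. Nor do we estimate $R(d,j)$, or exclude $p$-torsion in Theorem \ref{thm:integral}(2) when $p\le d$.

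The closest results without modulus are those of Paranjape \cite{Pa}, Esnault--Levine--Viehweg \cite{ELV} and Otwinowska \cite{Ot} on Chow groups of projective varieties of small degree. For $d\ge3$, the inequality $r\ge\rho(d,j)$ is Otwinowska's, and the analogue of the bound $(j+1)d$ is conjectural in that setting too. We borrow from these papers the idea of sweeping a cycle by linear spaces. To keep the modulus, we sweep only inside level sets of the equation of $D$, and only by finite maps (\S\ref{sec:bundles}). Other borrowed ideas are credited where they are used.

\medskip
\noindent\textbf{Conventions.} Schemes are separated and of finite type over $k$. We put $\dim\emptyset=-\infty$. A plane is an affine-linear subspace. The polynomials $h$ and $f$ are equations of $D$ and $D_\red$. We write $\Nm$ for norms and for push-forwards along finite field extensions.

\section{Cycle complex with modulus}

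\subsection{Cycles with modulus}\label{sec:def}
Let $\square=\P^1\setminus\{1\}$. The faces of $\square^n$ are given by equations $y_i\in\{0,\infty\}$. Let $Y$ be a scheme and $h\in\sO(Y)$. An integral closed $Z\subset Y\times\square^n$ \emph{has modulus $h$} if $h|_Z\ne0$ and
\begin{equation}\label{eq:mod}
w(h)\le\sum_{i=1}^n\max\{0,w(y_i-1)\}
\end{equation}
for all discrete valuations $w$ of $k(Z)/k$ with a centre on $Y$. This is the condition of \cite{BS} on the normalized closure of $Z$. It forces $h$ to be invertible on $Z$.

A cycle $\beta$ is \emph{admissible} if its components have modulus $h$ and meet all faces properly. It is \emph{closed} if, in addition, its boundary is degenerate. We write $A_j(Y|h,n)$ for the group of closed cycles of dimension $j$ on $Y\times\square^n$, modulo boundaries and degenerate cycles, and $\sim$ for equality in this group. Thus
\[
A_j(\A^r|h,n)=\CH^{r+n-j}(\A^r|D,n).
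\]
For a face $F$, put $|\beta|_F=|\beta|\cap(Y\times F)$. The \emph{shadow} of $\beta$ is the reduced closure of the image of $|\beta|$ in $Y$.

These groups have proper push-forward and flat pull-back \cite[Propositions 2.10 and 2.12]{KP}. We often use the containment lemma \cite[Proposition 2.4]{KP} in the following form. Let $Y'\to Y$ be a morphism and $n'\ge n$. If an integral closed $Z'\subset Y'\times\square^{n'}$ maps into a subvariety of $Y\times\square^n$ with modulus $h$, then $Z'$ has modulus $h|_{Y'}$. All these facts concern one integral cycle at a time, so $h$ may be a zero-divisor on $Y$.

A class that vanishes over an algebraic extension of $k$ is killed by the degree of a finite subextension. For finite $k$, apply this to the maximal pro-$2$ and pro-$3$ extensions. It follows that Theorems \ref{thm:torsion} and \ref{thm:integral} need only be proved for infinite $k$. \emph{We assume that $k$ is infinite until the end of \S\ref{sec:small}.}

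\subsection{Cutting by divisors}
A section $s$ of a line bundle on $Y$ is \emph{proper on} $\beta$ if it does not vanish identically on any component of any $|\beta|_F$. The intersection $s\cdot\beta$ with the divisor of $s$ is then admissible, by containment. This operation commutes with faces \cite[Theorem 2.4]{Fulton}, so it preserves closed cycles. We have $(ss')\cdot\beta=s\cdot\beta+s'\cdot\beta$.

\begin{lem}\label{lem:principal}
If $\beta$ is closed and $g\in\sO(Y)$ is proper on $\beta$, then $g\cdot\beta\sim0$.
\end{lem}

\begin{proof}
Embed $\beta|_{\{g\ne1\}}$ in $Y\times\square^{n+1}$ by $y_{n+1}=g$. The result is admissible, and its boundary is $\pm g\cdot\beta$ up to degenerate cycles.
\end{proof}

\begin{lem}\label{lem:gysin}
Let $\psi:Y\to\A^r$ be proper, with $\dim Y<r$. Let $c\in\sO(Y)$, let $m\ge1$, and let $\beta$ be a closed cycle on $Y$ with modulus $c^m$. If $g=\psi^*f-c$ is proper on $\beta$, then $\psi_*(g\cdot\beta)\sim0$ on $\A^r$ with modulus $f^m$.
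\end{lem}

\begin{proof}
Choose $0\ne u\in k^r$ whose direction is not a point at infinity of $\psi(Y)$. The map $\Psi:Y\times\A^1\to\A^r$, $(y,\mu)\mapsto\psi(y)+\mu u$, is then proper. The function $G=\Psi^*f-c$ restricts to $g$ on $\{\mu=0\}$. Hence $G$ is proper on $\beta\times\A^1$, the function $\mu$ is proper on $\gamma=G\cdot(\beta\times\A^1)$, and $\mu\cdot\gamma=g\cdot\beta$. The cycle $\gamma$ lies on the scheme $\{G=0\}$, where $c^m=\Psi^*f^m$. Apply Lemma \ref{lem:principal} on this scheme and push forward by $\Psi$.
\end{proof}

\subsection{A moving lemma}
The next lemma is essentially due to Kai \cite[\S2]{Kai}. We repeat his translation argument because we also need to move the shadow.

\begin{lem}\label{lem:moving}
Let $\pi_a:Y_a\to\A^r$ be finitely many morphisms. Every class in $A_j(\A^r|h,n)$ has a representative $\alpha$, with shadow $W$, such that for all $a$ and all faces $F$,
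\begin{align*}
\dim\pi_a^{-1}(|\alpha|_F)&\le\dim Y_a-r+j-\codim F,\\
\dim\pi_a^{-1}(W\setminus D)&\le\dim Y_a-r+j.
\end{align*}
\end{lem}

\begin{proof}
Let $\alpha_0$ be any representative. Identify an extra factor $\square$ with $\A^1$ by $t=1/(1-y_{n+1})$, so that its faces are $t=0,1$. For $v\in k^r$, put $\Theta(x,t)=x+t\,h(x)^2v$.

If $t\,h(x)\ne0$, then $v\mapsto\Theta(x,t)$ is an isomorphism. So for general $v$, the inverse images of the sets $|\alpha_0|_F$ and of the shadow of $\alpha_0$ have at most the expected dimension over $\{t\,h\ne0\}$. The same holds over $\{t=1,h\ne0\}$, also after pulling back to $Y_a$. Where $t\,h(x)=0$, we have $\Theta(x,t)=x$. Hence $\Theta^*\alpha_0$ is defined and meets all faces properly. Its face $t=0$ is $\alpha_0$, and its face $\alpha$ at $t=1$ satisfies the inequalities.

It remains to check \eqref{eq:mod} on a component of $\Theta^*\alpha_0$. Let $w$ be a valuation with all $w(x_i)\ge0$. If $w(h(x))\le\max\{0,-w(t)\}$, there is nothing to prove. Otherwise $w(t\,h(x)^2)>w(h(x))>0$. Then $x'=\Theta(x,t)$ is $w$-integral and $w(h(x'))=w(h(x))$. The inequality follows from the modulus of $\alpha_0$, by containment.
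\end{proof}

If $Y_a$ is integral, the first inequality says that the pull-back $\pi_a^*\alpha$ of \cite[\S8.1]{Fulton} is a well-defined cycle which meets faces properly. Pull-back commutes with faces, and the modulus holds by containment, so $\pi_a^*\alpha$ is closed. The projection formula gives the following.

\begin{cor}\label{cor:degree}
Let $X'$ be integral and let $\pi:X'\to\A^r$ be proper and generically finite of degree $\delta$. Then $\delta\cdot A_j(\A^r|h,n)\subset\pi_*A_j(X'|h,n)$.
\end{cor}

\section{Affine bundles}\label{sec:bundles}

Let $B$ be quasi-projective, and let $P\to B$ be a torsor under a vector bundle $V$ of rank $j+1$. Fix a line bundle $L$ on $B$ and finite-dimensional spaces of sections that generate $L$ and $V\otimes L$. General sections are taken from these spaces.

\subsection{Modulus from the base}

\begin{lem}\label{lem:finite}
Let $W\subset P$ be closed, of dimension at most $j$. Let $q:Y\to W$ be the total space of $L^{-1}|_W$, with tautological section $\lambda$. For a general section $v$ of $V\otimes L$, the map $\tau:Y\to P$, $(w,\lambda)\mapsto w+\lambda v$, is finite.
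\end{lem}

\begin{proof}
Replace $B$ by the closure of the image of $W$. Let $\ov W$ be the closure of $W$ in the projective completion $P\sqcup\P(V)$. Let $C\subset V$ be the union of the zero section and the cone over $\ov W\setminus W$. Then $\dim C\le j<{\rm rank}\,V$, so a general $v$ misses the twist of $C$ by $L$. Such a $v$ defines a subbundle $L^{-1}\subset V$ with $\P(L^{-1})\cap\ov W=\emptyset$. The linear projection $W\to P/L^{-1}$ is therefore finite, and $\tau$ is its base change to $P$.
\end{proof}

\begin{prop}\label{prop:bundle}
For every $h\in\sO(B)$ and $n\ge0$, we have $A_j(P|h,n)=0$.
\end{prop}

\begin{proof}
Let $\beta$ be a closed $j$-cycle with shadow $W$. We use induction on the dimension of the image of $W$ in $B$, starting with $W=\emptyset$. Take $q$ and $\tau$ as in Lemma \ref{lem:finite}, and a general section $s$ of $L$. The function $\lambda s$ on $Y$ is proper on $q^*\beta$. Since $\tau$ is a finite $B$-morphism, Lemma \ref{lem:principal} gives
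\[
0\sim\tau_*\bigl((\lambda s)\cdot q^*\beta\bigr)=\beta+\tau_*q^*(s\cdot\beta).
\]
The image in $B$ of the last cycle has smaller dimension.
\end{proof}

Let $B_0$ be the reduced scheme of $(j+1)$-planes in $\A^r$ on which $f$ is constant, and let $P_0\to B_0$ be the universal plane. The map $P_0\to\A^r$ is projective. On each plane of $B_0$, either $f=0$ or all factors of $f$ are constant. So $h|_{P_0}$ comes from $B_0$, and we obtain:

\begin{cor}\label{cor:P0}
$A_j(P_0|h,n)=0$ for all $n\ge0$.
\end{cor}

\subsection{Planes on which the equation is linear}
Let $B_1$ be the reduced scheme of pairs $(\Pi,V')$ of the following kind. Here $\Pi\subset\A^r$ is a $(j+1)$-plane with $\deg(f|_\Pi)\le1$, and $V'$ is a hyperplane in the direction space $V$ of $\Pi$ along which $f|_\Pi$ is constant. Let $P_1\to B_1$ be the universal plane. The map $\pi:P_1\to\A^r$ is projective. On $B_1$, the linear part of $f$ factors as
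\[
V\xrightarrow{\ \epsilon\ }V/V'\xrightarrow{\ \sigma\ }\sO_{B_1},
\]
where $\epsilon$ is the quotient map. We view $\sigma$ as a section of $(V/V')^{-1}$.

\begin{prop}\label{prop:linear}
Let $r\ge j+2$, and let $\beta$ be a closed $j$-cycle on $P_1$ with modulus $f^m$. If $\sigma$ vanishes on $|\beta|$, or if $\sigma$ is proper on $\beta$, then $\pi_*\beta\sim0$.
\end{prop}

\begin{proof}
The first case is Proposition \ref{prop:bundle} over $\{\sigma=0\}$. In the second case, we use induction on the dimension of the image of $|\beta|$ in $B_1$.

Apply Lemma \ref{lem:finite} to the shadow of $\beta$. For general $v$, the section $\epsilon(v)$ does not vanish identically on any component of any $|\beta|_F$ or $|\beta|_F\cap\{\sigma=0\}$. Put $\psi=\pi\circ\tau$ and $c=q^*\pi^*f$. On $Y$ we have
\[
\psi^*f-c=\lambda\cdot\sigma\cdot\epsilon(v),
\]
and each factor is proper on $q^*\beta$. As $\dim Y\le j+1<r$, Lemma \ref{lem:gysin} yields
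\[
\pi_*\beta+\pi_*\beta'+\pi_*\beta''\sim0,\qquad
\beta'=\tau_*q^*(\sigma\cdot\beta),\quad\beta''=\tau_*q^*(\epsilon(v)\cdot\beta).
\]
Both $\beta'$ and $\beta''$ are closed with modulus $f^m$, because $\psi^*f=c$ wherever $\sigma\epsilon(v)=0$. The first case applies to $\beta'$. The section $\sigma$ is proper on $\epsilon(v)\cdot\beta$, and hence on $\beta''$, since $\tau$ is a finite $B_1$-morphism. The induction hypothesis applies to $\beta''$.
\end{proof}

\section{Cycles of small dimension}\label{sec:small}

\subsection{Linear subspaces}\label{sec:linear}
Put $t=j+1$ and $c_a=\binom{a+t-1}{a}$. We use the following theorem of Debarre--Manivel \cite[Th\'eor\`eme 2.1]{DM}. Over an algebraically closed field, $s$ forms of degrees $a_1,\dots,a_s$ in $N$ variables vanish on a common $t$-dimensional subspace if
\[
t(N-t)\ge c_{a_1}+\dots+c_{a_s}\quad\text{and}\quad N\ge2t+s-1.
\]

\begin{lem}\label{lem:count}
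There is an integer $b=b(d,j)$ with the following property. Consider a system of forms in $\rho=\rho(d,j)$ variables over any field, whose list of degrees is either
\begin{enumerate}
\item $2,\dots,d$, or
\item $1,\dots,d_1,1,\dots,d_2$, where $j\ge1$, $1\le d_1\le d_2$ and $d_1+d_2=d$.
\end{enumerate}
Then the system vanishes on a $t$-dimensional subspace defined over an extension of degree at most $b$.
\end{lem}

\begin{proof}
Suppose first that the field is algebraically closed. For $d=2$, case (1) satisfies both inequalities and case (2) is linear algebra.

Let $d\ge3$. The definition of $\rho$ gives $t(\rho-t)\ge c_2+\dots+c_d$. We have $c_a\ge t$ and $c_2+c_3=t(t+1)(t+5)/6$. Hence $\rho\ge2t+d-2$, with strict inequality if $t\ge2$. This settles (1) and gives the second inequality for (2). In case (2) we have $c_{d_2+1}\ge c_3\ge2c_1$ and $c_{d_2+a}\ge c_a$. Therefore
\[
\sum_{a=1}^{d_1}c_a+\sum_{a=1}^{d_2}c_a\le\sum_{a=2}^dc_a,
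\]
which gives the first inequality.

Thus the scheme of pairs (system, subspace) surjects onto the scheme of systems. Both are of finite type over $\Z$, and noetherian induction provides $b$.
\end{proof}

A field is $T_i$ if any polynomials without constant term, of degrees $a_1,\dots,a_s$, in more than $\sum a_\nu^i$ variables have a nontrivial common zero. By Tsen's theorem \cite[Chapter 27]{Lorenz}, an extension of transcendence degree $a$ of a $T_i$-field is $T_{i+a}$.

\begin{lem}\label{lem:tsen}
Let $K$ be a $T_i$-field. Any $s$ polynomials of degree at most $d$ in $N>j+s\sum_{a=1}^da^{i+j}$ variables are constant on a common $(j+1)$-dimensional subspace of $K^N$. For any field $K$ and any prime $p>d$, the same holds with $i=0$ after a finite extension of degree prime to $p$.
\end{lem}

\begin{proof}
Suppose that the polynomials are constant on a subspace $V$ of dimension $m\le j$. We seek $v\ne0$ in a complement of $V$ such that they are constant on $V+Kv$. For each polynomial $g$ and each $1\le a\le d$, the coefficient of $\lambda^a$ in $g(x+\lambda v)$, $x\in V$, imposes $\binom{d-a+m}{m}\le(d+1-a)^m$ homogeneous equations of degree $a$ on $v$. The rearrangement inequality gives $\sum a^i(d+1-a)^m\le\sum a^{i+j}$, so $v$ exists.

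For the last assertion, the projective scheme of solutions carries a $0$-cycle whose degree is the product of the degrees of the equations. It therefore has a closed point of degree prime to $p$.
\end{proof}

\subsection{Over an arbitrary field}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
We take $e(d,j)=b!$, with $b$ as in Lemma \ref{lem:count}. Let $x$ be the generic point of $\A^r$, and let $v$ range over a fixed coordinate subspace of dimension $\rho$. Note that $r\ge\rho\ge j+2$.

Suppose first that $h=f^m$. Apply Lemma \ref{lem:count}(1) to the parts of degrees $2,\dots,d$ in $v$ of $f(x+v)$. This gives an integral closed $X'\subset P_1$ which is generically finite of degree $\delta\le b$ over $\A^r$. Choose a representative $\alpha$ of a given class by Lemma \ref{lem:moving}, applied to $X'$ and $X'\cap\{\sigma=0\}$. Let $\beta$ be its pull-back to $X'$. Either $\sigma$ vanishes on $X'$, or $\sigma$ is proper on $\beta$. By Proposition \ref{prop:linear}, $\delta\alpha=\pi_*\beta\sim0$.

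If $j=0$, the cycles depend only on the support of $D$. So $A_0(\A^r|f^m,n)$ surjects onto $A_0(\A^r|h,n)$ when $h$ divides $f^m$, and we are done.

In the remaining case, $j\ge1$ and $f=f_1f_2$ is reducible. Apply Lemma \ref{lem:count}(2) to the parts of positive degree in $v$ of $f_1(x+v)$ and $f_2(x+v)$, adding zero forms if $\deg f<d$. This gives $X'\subset P_0$ of degree at most $b$ over $\A^r$. We conclude by Corollaries \ref{cor:degree} and \ref{cor:P0}.
\end{proof}

\subsection{In characteristic $>0$}
For integral vanishing we must lift a class to $P_0$ with degree one. Tsen's theorem gives a rational section over the shadow. This is not enough for $n>0$, because the strict transform of a closed cycle need not be closed, or even admissible. In positive characteristic, we first transfer the cycle to an affine space of small dimension, where it can be moved.

\begin{proof}[Proof of Theorem \ref{thm:integral}(2)]
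The hypothesis implies $r>j+\sum_{a=1}^da^{i+3j+1}$. If $p>d$, then Lemma \ref{lem:tsen} and Corollaries \ref{cor:degree} and \ref{cor:P0} show that an integer prime to $p$ kills the group. So it suffices to prove the first assertion, and for this we may assume that $k$ is perfect.

Let $\alpha\ne0$ be a closed $j$-cycle with shadow $W$, and put $S=\A^{2j+1}$. After a general linear change of coordinates, the projection $W\to S$ to the first $2j+1$ coordinates is finite and universally injective. Hence there are a power $q$ of $p$ and polynomials $G_\nu$ such that $x_\nu^q=G_\nu(x_1,\dots,x_{2j+1})$ on $W$ for $\nu>2j+1$. Let $G'_\nu$ arise from $G_\nu$ by taking $q$-th roots of the coefficients. The map
\[
g:S\to\A^r,\qquad s\mapsto(s_1^q,\dots,s_{2j+1}^q,G'_{2j+2}(s),\dots,G'_r(s)),
\]
is finite and universally injective, and its image contains $W$.

Each component of $\alpha$ is thus the image of a unique subvariety of $S\times\square^n$. This subvariety is admissible with modulus $g^*h$, and its degree over the component is a power of $p$. So $p^M\alpha=g_*\alpha'$ for some $M$ and some admissible $\alpha'$. The cycle $\alpha'$ is closed, because $g_*$ is injective modulo degenerate cycles.

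The field $k(S)$ is $T_{i+2j+1}$. By Lemma \ref{lem:tsen}, the map $S\times_{\A^r}P_0\to S$ has a rational section. By Corollary \ref{cor:degree} on $S$, the class of $\alpha'$ lifts to the closure of this section. Hence $p^M\alpha$ comes from $P_0$, and Corollary \ref{cor:P0} applies.
\end{proof}

\subsection{In characteristic $0$}
Let $k=\ov k$ have characteristic $0$. Now only the equations of the planes will descend to $\A^{2j+1}$, and we move the section instead of the cycle. We begin with Schmidt's regularization \cite{Schmidt}.

\begin{lem}\label{lem:regular}
Given $d$ and a function $\eta:\mathbb N\to\mathbb N$, there is an integer $s_0$ with the following property. Every polynomial $f$ of degree at most $d$ lies in $k[g_1,\dots,g_s]$, where $s\le s_0$ and the $g_\nu$ are forms of degrees between $1$ and $d$. Moreover, $\codim\{\nabla G=0\}\ge\eta(s)$ for every nontrivial linear combination $G$ of forms $g_\nu$ of equal degree.
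\end{lem}

\begin{proof}
By \cite[Theorem A]{AH}, a form $G$ of degree at most $d$ with $\codim\{\nabla G=0\}<\eta$ is a sum of products of two forms of lower degree, and the number of summands is bounded in terms of $d$ and $\eta$. For linear $G$ the condition means $G=0$.

Start with the homogeneous parts of $f$ of positive degree. Whenever a combination $G$ violates the conclusion, replace one form occurring in $G$ by these factors. The numbers of forms of degrees $d,\dots,1$ decrease lexicographically, and have finitely many possible values after each step. K\"onig's lemma gives $s_0$.
\end{proof}

Apply the lemma with
\[
N=N(s)=j+1+s\sum_{a=1}^da^{3j+1},\qquad \eta(s)=s\binom{N+d}{d}+2j+1.
\]
Put $R(d,j)=N(s_0)+j$, and let $r\ge R(d,j)$. Let $H={\rm Hom}(k^N,k^r)$. Let $Q$ be the space of $s$-tuples of polynomials on $k^N$ without constant term, of degrees at most $\deg g_1,\dots,\deg g_s$. Define
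\[
\Phi:\A^r\times H\to Q,\qquad\Phi(x,\Lambda)=\bigl(g_\nu(x+\Lambda w)-g_\nu(x)\bigr)_\nu .
\]
Let $\Omega\subset\A^r\times H$ be the open set where $\Lambda$ is injective and $\partial\Phi/\partial\Lambda$ is surjective. The map $(x,\Phi):\Omega\to\A^r\times Q$ is smooth. Restriction maps of this kind were studied by Kazhdan--Ziegler \cite{KZ}.

\begin{lem}\label{lem:submersion}
There is a closed $E\subset\A^r$ of codimension $>j$ such that $H\setminus\Omega_x$ has codimension $>j$ for all $x\notin E$.
\end{lem}

\begin{proof}
Write $\Lambda=(v_1,\dots,v_N)$. For a form $G$ of degree $\delta$, let $G_\mu$ be the coefficient of $w^\mu$ in $G(x+\Lambda w)$. It has multidegree $(\delta-|\mu|,\mu)$ in $(x,v_1,\dots,v_N)$.

Let $\xi\ne0$ be a linear form on $Q$. Then $\xi\circ\Phi$ is a sum of terms $G_\mu$ of distinct multidegrees, where $\mu\ne0$ and $G$ is a nontrivial combination of the $g_\nu$ of one degree. Give $x,v_1,\dots,v_N$ positive weights that separate these multidegrees. Let $G_\mu$ be the term of largest weight, and choose $a$ with $\mu_a>0$.

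By passage to initial forms, the codimension of $\{\nabla_\Lambda(\xi\circ\Phi)=0\}$ is at least that of the cone $\{\nabla_{v_a}G_\mu=0\}$. On the diagonal $x=v_1=\dots=v_N$, we have
\[
\nabla_{v_a}G(x+\Lambda w)=w_a(1+w_1+\dots+w_N)^{\delta-1}\nabla G(x).
\]
So the cone meets the diagonal in $\{\nabla G=0\}$, and its codimension is at least $\eta(s)$.

Letting $\xi$ vary, we see that $\partial\Phi/\partial\Lambda$ is surjective outside a set of codimension at least $\eta(s)-\dim Q\ge2j+1$. The points $x$ over which this set has a fibre of codimension at most $j$ lie in a closed set $E$ of codimension $>j$. Finally, the non-injective $\Lambda$ have codimension $r-N+1>j$.
\end{proof}

\begin{lem}\label{lem:descent}
Let $W\subset\A^r\setminus E$ be a reduced affine subscheme of dimension at most $j$. Then the inclusion of $W$ lifts to a smooth quasi-projective $\A^r$-scheme $T$ of pure dimension such that $P_0\times_{\A^r}T\to T$ has a section over each generic point of $T$.
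\end{lem}

\begin{proof}
Put $S=\A^{2j+1}$, and choose a finite injective map $\phi:W\to S$ by general projection. We claim that for each reduced closed $W'\subset W$ there are morphisms $\Lambda:W'\to H$ and $c:S\to Q$ such that, on $W'$,
\begin{equation}\label{eq:descent}
(x,\Lambda(x))\in\Omega,\qquad\Phi(x,\Lambda(x))=c(\phi(x)).
\end{equation}

We use induction on $\dim W'$, starting with $W'=\emptyset$. Let $I$ be the largest ideal of $\sO(W')$ contained in the image of $\sO(S)$. In characteristic $0$ the map $W'\to\phi(W')$ is birational, so $V(I)$ is nowhere dense. By induction, there are $\Lambda$ and $c$ satisfying \eqref{eq:descent} on $V(I)_\red$. Since $\Omega\to\A^r\times Q$ is smooth, $\Lambda$ extends to the affine scheme $V(I)$ so that \eqref{eq:descent} still holds.

Extend $\Lambda$ arbitrarily to $W'$. Then add $\sum b_a\Lambda_a$, where the $b_a$ generate $I$ and the $\Lambda_a\in H$ are general. By Lemma \ref{lem:submersion} and a dimension count, $(x,\Lambda(x))$ now lies in $\Omega$ for all $x\in W'$. The coordinates of $\Phi(x,\Lambda(x))-c(\phi(x))$ lie in $I$, so they come from $\sO(S)$. Changing $c$ accordingly proves the claim.

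Take $W'=W$ and put $T=\Omega\times_QS$. This scheme is smooth over $\A^r\times S$, of constant relative dimension, and $x\mapsto(x,\Lambda(x),\phi(x))$ lifts $W$. By Lemma \ref{lem:tsen}, the system $c$ vanishes on a subspace $V\subset k(S)^N$ of dimension $j+1$. Every component of $T$ dominates $S$. Over its generic point, $x+\Lambda V$ is a $(j+1)$-plane on which all $g_\nu$, and hence $f$, are constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}(1)]
By resolution of singularities and noetherian induction, there is a projective map $\widetilde P\to P_0$, with $\widetilde P$ smooth, along which all field-valued points lift. Let $\pi:\widetilde P\to\A^r$ be the composite. Represent a given class by $\alpha$ as in Lemma \ref{lem:moving}, applied to $E$ and to the components of $\widetilde P$.

Let $W$ be the complement of $D$ in the shadow of $\alpha$. It is affine and misses $E$. Take $T$ as in Lemma \ref{lem:descent} and remove its part over $D$. The lifting $\theta:W\to T$ is then a closed immersion. The scheme $\widetilde P_T=\widetilde P\times_{\A^r}T$ is smooth and quasi-projective. Its projection $\pi_T$ to $T$ has rational sections. Their closures form a cycle $\Gamma$ with $\pi_{T*}\Gamma=[T]$.

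The sets $\pi_T^{-1}(|\theta_*\alpha|_F)\cong\pi^{-1}(|\alpha|_F)$ have the expected dimension, so $\pi_T^*\theta_*\alpha$ is a closed cycle of Bloch's complex. Stratify the images of these sets in $\widetilde P_T$ by fibre dimension. By Chow's moving lemma, we may replace $\Gamma$ by a rationally equivalent cycle which meets all strata properly, as in the construction of the cap product in \cite[\S3]{KP}. We still have $\pi_{T*}\Gamma=[T]$.

Now $\beta=\Gamma\cdot\pi_T^*\theta_*\alpha$ is a closed $j$-cycle of Bloch's complex supported on $\pi^{-1}(|\alpha|)$. Regard it as a cycle on $\widetilde P\times\square^n$. It has modulus $h$ by containment, and $\pi_*\beta=\alpha$ by the projection formula. Since $\pi$ factors through $P_0$, Corollary \ref{cor:P0} gives $\alpha\sim0$.
\end{proof}

\section{Higher $0$-cycles over perfect fields}

\subsection{Divisibility}
We use Mennicke symbols in the manner of Bass--Milnor--Serre \cite[\S2]{BMS}, and Tate's norm argument for the Steinberg relation. For norms and residues in Milnor $K$-theory, see \cite[Chapter 7]{GS}.

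\begin{prop}\label{prop:divisible}
Let $k$ be perfect, and let $\ell$ be a prime with $\cd_\ell(k)\le n+1$. For $r\ge2$ and any $D$, the group $\CH^{r+n}(\A^r|D,n)$ is $\ell$-divisible.
\end{prop}

\begin{proof}
For $L/k$ finite, put $G_n(L)=\CH^{r+n}(\A^r_L|D_L,n)$. External product \cite[Proposition 3.7]{KP} with $\CH^n(L,n)=K_n^M(L)$ gives a pairing $G_0(L)\otimes K_n^M(L)\to G_n(L)$ which satisfies the projection formulas. The norms of the classes $[x]\times\{u_1,\dots,u_n\}$, with $x$ an $L$-point, generate $G_n(k)$. So it suffices to treat such a class with $L=k$. Restricting to a $2$-plane through $x$, we may assume $r=2$. We may also assume $D\ne\emptyset$, since otherwise $[x]=0$.

\emph{Step 1.} Let $A=k[x_1,x_2]/(h)$. For a unimodular pair $(a,b)$ in $A$, let $[a,b]\in G_0(k)$ be the intersection cycle of two coprime nonzero lifts $\tilde a,\tilde b$. A second choice $\tilde a'$ changes the cycle by the divisor of $\tilde a'/\tilde a$ on $\{\tilde b=0\}$. This function is $1$ modulo $h$ near $D$, so the class is unchanged. Any two lifts of $b$ are prime to a common lift of $a$, and so by symmetry $[a,b]$ is well defined.

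The symbol is symmetric and bimultiplicative, and $[a+tb,b]=[a,b]$. In particular, $[u,b]=[u,1]=0$ for a unit $u$. Adding a nilpotent to $a$ multiplies it, modulo $b$, by a unit of $A$. So the symbol descends to $A_\red$, which we denote by $A$ from now on.

\emph{Step 2.} All divisors below are supported in the smooth locus of the curve ${\rm Spec}\,A$. Let $E$ be effective and let $a$ be invertible along $E$. Choose $b\in A$ with $\dv(b)=E+E'$ and $E'$ disjoint from $E$. Choose $a'$ equal to $a$ on $E$ and to $1$ on $E'$, and put $[a,E]=[a',b]$.

Let $\dv(b')=E+E''$ be a second choice. Take $c$ with $\dv(c)=E'+E'''$, where $E'''\ge0$ is disjoint from $E$. Put $c'=cb'/b\in A$, and arrange that $a'=1$ on $E'+E''+E'''$. Then
\[
[a',b]=[a',bc']=[a',b'c]=[a',b'].
\]
Thus $[a,E]$ is well defined. It is additive in $E$ by multiplicativity. For smooth closed points $y$, we obtain homomorphisms $\theta_y:k(y)^\times\to G_0(k)$ with
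\begin{equation}\label{eq:theta}
[a,b]=\sum_y\ord_y(b)\,\theta_y(a(y))
\end{equation}
whenever $b$ is a non-zero-divisor which is invertible at the singular points. The same construction applies over finite extensions $L$. For $a\in A_L$ and $b\in A$, the projection formula gives $\Nm[a,b]=[\Nm a,b]$. Hence $\Nm\circ\theta_{y'}=\theta_y\circ\Nm$ for $y'$ above $y$.

The class $[x]$ is a symbol $[a,b]$, and \eqref{eq:theta} applies after adding a suitable multiple of $a$ to $b$. Taking norms, we are reduced to showing that, for a smooth rational point $y$, the multiadditive map
\[
\psi_L:(L^\times)^{n+1}\to G_n(L)/\ell,\qquad(u_0,\dots,u_n)\mapsto\theta_y(u_0)\times\{u_1,\dots,u_n\},
\]
vanishes for $L=k$.

\emph{Step 3.} This is clear if $\ell={\rm char}(k)$, as $k$ is perfect. Otherwise, we may replace $k$ by the fixed field of an $\ell$-Sylow subgroup of its Galois group. If $u\in L$ is not an $\ell$-th power, then $1-u=\Nm(1-u^{1/\ell})$. The projection formula therefore gives $\psi_L(u,1-u,\dots)=0$. So $\psi_L$ factors through $K^M_{n+1}(L)/\ell$.

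Every finite extension of $k$ is a tower of extensions $L'/L$ of degree $\ell$. For these, $K^M_{n+1}(L')$ is generated by symbols with $u_1,\dots,u_n\in L$, by the lemma of Bass and Tate. Hence $\psi_k\circ\Nm=\Nm\circ\psi_L$.

The Picard group of the affine curve ${\rm Spec}\,A_{\ov k}$ is $\ell$-divisible. Over some finite $L$, the class of $y$ is thus divisible by $\ell$. Then \eqref{eq:theta}, with $a$ constant, gives $\psi_L=0$. Finally, $\Nm:K^M_{n+1}(L)/\ell\to K^M_{n+1}(k)/\ell$ is surjective. Indeed, the norm residue theorem \cite{Voe} identifies it with corestriction on $H^{n+1}(-,\mu_\ell^{\otimes(n+1)})$, which is onto because $\cd_\ell(k)\le n+1$. Hence $\psi_k=0$.
\end{proof}

\subsection{A reciprocity map}

\begin{lem}\label{lem:reciprocity}
Let $K$ be a field, $0\ne f\in K[x_1,\dots,x_N]$ and $a\in K_m^M(K)$. Let $\nu:K^M_{m+n+1}(K)\to G$ be a homomorphism. Suppose that
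\[
\nu\Nm_{K(P)/K}\partial_P\bigl(a\cdot\{f(x),g_0,\dots,g_n\}\bigr)=0
\]
whenever $x_i$ and $g_i$ are rational functions on a regular projective $K$-curve, with $f(x)g_0\cdots g_n\ne0$, and $P$ is a pole of some $x_i$. Then
\[
z\mapsto\nu\Nm_{K(z)/K}\bigl(a\cdot\{f(z),y_1(z),\dots,y_n(z)\}\bigr)
\]
defines a homomorphism $A_0(\A^N_K|f,n)\to G$.
\end{lem}

\begin{proof}
Apply Weil reciprocity to $a\cdot\{f,y_1,\dots,y_{n+1}\}$ on the regular projective model of an admissible curve. The poles of the $x_i$ contribute nothing, by hypothesis. The residue vanishes at points where some $y_i=1$. At every other point, $f$ is a unit by the modulus condition, and at most one $y_i$ has a zero or a pole. Up to sign, these points contribute the value of our map on the boundary of the curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cd}]
Assume (1). The groups in (2) are divisible by Proposition \ref{prop:divisible} and have finite exponent by Theorem \ref{thm:torsion}, so they vanish.

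Conversely, suppose that $\cd_\ell(k)>n+1$. Then $\ell\ne{\rm char}(k)$. By the norm residue theorem, there are a finite extension $K\supset k(\mu_\ell)$ and a nonzero symbol $\{a,b,u_1,\dots,u_n\}\in K^M_{n+2}(K)/\ell$. Let $q$ be the norm form of $K(a^{1/\ell})/K$. Then $f=q+b$ has degree $\ell$ in $\ell$ variables.

We check the hypothesis of Lemma \ref{lem:reciprocity}, with $\nu$ the reduction modulo $\ell$, by showing that $\{a,f(x)\}$ is divisible by $\ell$ in the completion at $P$. This is clear if $a$ is an $\ell$-th power in $K(P)$. If not, $q$ is anisotropic over $K(P)$, so $q(x)$ has a pole at $P$. Then $f(x)/q(x)$ is a principal unit, hence an $\ell$-th power, and $\{a,q(x)\}$ is divisible by $\ell$ because $q(x)$ is a norm.

The resulting homomorphism sends the point $(0,u_1,\dots,u_n)$ to the chosen symbol. So (2) fails.
\end{proof}

\section{Non-vanishing in higher dimension}

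\subsection{Classes of infinite order}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Put $f=\sum x_\nu^d-1$, and suppose that $A_i(\A^r|f,0)$ is torsion for all $i\le j$. The same is then true over any finitely generated extension of $\C$, since its algebraic closure is isomorphic to $\C$ and $f$ has rational coefficients. We first show that the ordinary Chow groups $\CH_i(D)$ are torsion for $i\le j$.

Let $Z\subset D$ be integral of dimension $i$, and let $\sO=\C[t]_{(t-1)}$. On the dilate $\mathcal Z=tZ\subset\A^r_\sO$ we have $f=t^d-1$. Hence, for some $M\ne0$, there are admissible $T_a\subset\A^r_{\C(t)}\times\square$ and integers $n_a$ with
\[
\sum_an_a\,p_{a*}\dv(y)=M[\mathcal Z]+\Xi .
\]
Here $p_a$ is the proper map to $\A^r_\sO$ from the normalized closure of $T_a$ in $\A^r_\sO\times\P^1$, and $\Xi$ lies in the special fibre.

The element $\xi=\sum n_ap_{a*}\partial\{y,f\}$ of the Gersten complex has divisor zero \cite[\S\S3--4]{Rost}. At a point where $f\ne0$, its component is $f$ raised to the multiplicity of $M[\mathcal Z]+\Xi$, up to an overall sign. At points of $D_{\C(t)}$ its component is trivial, by the modulus condition. Its other components lie on $D$ in the special fibre.

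Therefore $M[Z]+D\cdot\Xi'=0$ in $\CH_i(D)$, where $\Xi'$ is the part of $\Xi$ not contained in $D$. But $\Xi'$ lies in $\CH_{i+1}(\A^r)$, which is zero because $i+1<r$. Thus $M[Z]=0$.

Let $\ov D\subset\P^r$ be the Fermat hypersurface, and put $D_\infty=\ov D\setminus D$. We now use the argument of Bloch--Srinivas and Paranjape (see \cite{Pa} and \cite[\S10.3]{Voisin}). Apply the vanishing of $\CH_i(D)\otimes\mathbb Q$ over function fields, successively for $i=0,\dots,j$. It shows that a multiple of the diagonal of $\ov D$ is rationally equivalent to a cycle on $(\ov D\times D_\infty)\cup(Z'\times\ov D)$, where $\codim Z'\ge j+1$.

Primitive classes in $H^{r-1}(\ov D)$ restrict to zero on $D_\infty$, so they are supported on $Z'$. This forces $H^{r-1-j,j}_{\rm prim}(\ov D)=0$. By Griffiths' theorem \cite[\S6.1]{Voisin}, however, this space is the part of degree $(j+1)d-r-1=0$ of the Jacobian ring, which is nonzero.
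\end{proof}

\subsection{Classes that are not divisible}
Forms like the one below are used by Schreieder \cite{Sch} to bound torsion orders of hypersurfaces.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Take coordinates $t_1,\dots,t_{j-1},u$, and $x_I$ for $I\in\{0,\dots,\ell-1\}^{j-1}$. Put
\[
q=\sum_It^Ix_I^\ell,\qquad D=\{uq=1\}.
\]
Let $K=k(t_1,\dots,t_{j-1},u)$, $N=\ell^{j-1}$ and $f=q-u^{-1}$. Restriction to the generic fibre maps $\CH^{r-j}(\A^r|D,0)$ to $A_0(\A^N_K|f,0)$. It sends the $j$-plane $\{x=0\}$ to the origin.

Let $\nu:K_j^M(K)\to\Z/\ell$ be the iterated residue along $t_1,\dots,t_{j-1},u$, and let $a=\{t_1,\dots,t_{j-1}\}$. The formula of Lemma \ref{lem:reciprocity} takes the value $\nu(a\cdot\{-u^{-1}\})=\pm1$ at the origin. So it remains to check the hypothesis of that lemma.

By the compatibility of residues with norms, $\nu\Nm\partial_P(a\cdot\{f,g_0\})$ is an integral combination of determinants
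\[
\det\bigl(w(t_1),\dots,w(t_{j-1}),w(f),w(g_0)\bigr),
\]
where $w$ runs over valuations that refine $\ord_P$ and have value group $\Z^{j+1}$. If the $w(t_i)$ are linearly dependent modulo $\ell$, the determinant is divisible by $\ell$. Otherwise the nonzero terms of $q$ have distinct values, and the term $t^Ix_I^\ell$ of least value has a pole at $P$. Then $w(f)=w(t^I)+\ell\,w(x_I)$, and the determinant is again divisible by $\ell$.
\end{proof}

\end{document}
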